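# Fast Convergence of Fictitious Play with Random Tie-Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fictitious Play (FP) converges in every zero-sum game, but the rate $O(t^{-1/2})$ conjectured by Karlin in 1959 is false in general. With adversarial tie-breaking, FP can need exponentially many rounds even on the identity matrix, and recent tie-free games rule out every dimension-independent exponent. We prove two positive results. First, in every game with payoffs in $\{0,1\}$, FP with uniformly random tie-breaking has expected duality gap $\tilde O(N^{5/3}t^{-1/3})$, where $N$ is the total number of actions. It therefore reaches accuracy $\epsilon$ in polynomially many rounds. Second, suppose the players move alternately and also randomize among near-ties, meaning actions whose cumulative payoffs are within about $\log t$ of the best. Then in every zero-sum game the expected gap is $O(N^2t^{-2/3}\log t)$, which is faster than Karlin's rate. We show that the exponent $2/3$ is tight and that it requires alternation. The upper bounds rest on the fact that the entropy of the state never decreases.

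## 1 Introduction

A two-player zero-sum game is specified by a matrix $A\in[0,1]^{m\times n}$. The row player picks $i$, the column player picks $j$, and the former pays the latter $A_{ij}$. By von Neumann's minimax theorem there are mixed strategies $x^*,y^*$ with
$$(x^*)^\top Ay\le (x^*)^\top Ay^*\le x^\top Ay^*$$
for all mixed strategies $x,y$.

Brown's *fictitious play* [6] searches for such a pair by repeated play. Each player counts the past actions of the opponent and picks a pure best response to these counts. Robinson [18] proved that the empirical strategies approach equilibrium, and her argument gives the rate $O(t^{-1/(m+n-2)})$ [20]. Karlin [12] conjectured the rate $O(t^{-1/2})$.

Daskalakis and Pan [8] showed that adversarial tie-breaking can slow FP to $\Theta(t^{-1/n})$ on the $n\times n$ identity matrix. They reported that random tie-breaking looked fast in simulations and left its analysis open. Whether natural tie-breaking makes FP fast is also posed as an open question in [19]. Abernethy, Lai and Wibisono [1] proved Karlin's rate for diagonal matrices with lexicographic tie-breaking. For general matrices no tie-breaking rule can help. Wang [23] constructed a game with rate $\Theta(t^{-1/3})$ and no ties after the first move, and Abernethy, Lazarsfeld and Wibisono [2] obtained $\Theta(t^{-1/k})$ for every $k\ge2$.

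This leaves two questions. Is there a broad class of games in which FP itself is fast? And how small a change to FP makes it fast in every game?

We answer the first question for *win–lose* games, whose payoffs are $0$ or $1$. With uniformly random tie-breaking, FP solves every such game in $\tilde O((m+n)^5/\epsilon^3)$ rounds. The class contains the instances of [8], and every zero-sum game can be encoded in it to any accuracy. To our knowledge, polynomial bounds for FP were previously known only for special families such as diagonal and rock-paper-scissors matrices.

For the second question, we let the players move in turn and choose by a logit rule whose noise is of order $\log t$ on *cumulative* payoffs. The usual no-regret guarantees need noise of order $\sqrt t$ to reach the rate $t^{-1/2}$. With this much smaller noise we obtain the rate $\tilde O(t^{-2/3})$ in every game, although each player observes only the opponent's pure actions. On the $2\times 2$ identity matrix we prove a matching lower bound, and we show that simultaneous moves cannot beat $t^{-1/2}$ by more than a logarithm. Robinson [18] had already remarked that alternating moves seemed faster in numerical examples.

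### 1.1 Related work

**Fictitious Play.** Besides diagonal games [1], Karlin's rate holds for generalized rock-paper-scissors games from a symmetric start [14]. For games with two actions per player, an optimistic variant has constant regret, while alternating FP with exact best responses can have gap $\Omega(t^{-1/2})$ [13].

**No-regret dynamics.** The logit rule is the classical smoothing of FP [9], and it is the same as sampling from multiplicative weights. With a tuned small step size it gives the rate $t^{-1/2}$ [10]. Non-vanishing step sizes were studied in [4] for gradient descent in $2\times2$ games, and in [3] for the day-to-day behavior of sampled multiplicative weights. At our step size $1/\log t$, the standard regret bound gives only a gap of order $1/\log t$.

Alternation is known to help when the players observe each other's *mixed* strategies. Wibisono, Tao and Piliouras [24] proved the rate $t^{-2/3}$ with step size $t^{-1/3}$, and faster rates have since been obtained [16, 21]. Those results do not cover sampled actions. Our exponent has a different origin: it comes from the fluctuations caused by sampling.

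**Entropy methods.** Controlling a random process by its entropy production goes back to Nash [17]. See [5] for entropy increments of random walks and [22] for doubly stochastic walks. We borrow this idea, together with the forward–backward viewpoint of Lyons and Zheng [15]. Volume arguments for learning in zero-sum games appear in [7]. Corrected energies are standard for symplectic integrators [11] and are used for alternating dynamics in [24]. The difficulty here is that FP is random only at ties, so nothing forces the noise to act in most rounds.

## 2 Preliminaries

**Notation.** Let $N=m+n$. We index rows by $i,k$ and columns by $j,l$, and $e_i$ is a standard basis vector. The letters $C,c$ denote positive absolute constants that may change from line to line. For a probability vector $\pi$ we write $E_\pi v=\sum_i\pi(i)v_i$ and
$$\operatorname{Cov}_\pi(v,w)=\sum_{i<k}\pi(i)\pi(k)(v_i-v_k)(w_i-w_k),\qquad \operatorname{Var}_\pi(v)=\operatorname{Cov}_\pi(v,v).$$
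Squares and absolute values of vectors are entrywise. Expectation over the dynamic is $\mathbb E$, and $S$ is Shannon entropy.

Let $\operatorname{sm}(v)$ be the probability vector proportional to $(e^{v_j})_j$. We use two elementary facts.

* **(S1)** If the entries of $w$ lie in an interval of length $1$, then $\operatorname{sm}(v+w)$ and $\operatorname{sm}(v)$ agree entrywise up to a factor $e$. So do the variances of any vector under them.
* **(S2)** $\frac{d}{d\theta}E_{\operatorname{sm}(v+\theta w)}\chi=\operatorname{Cov}_{\operatorname{sm}(v+\theta w)}(w,\chi)$.

### 2.1 The duality gap

For $x\in\mathbb R^m$ and $y\in\mathbb R^n$ define
$$\psi(x,y)=\max_j\,(A^\top x)_j-\min_i\,(Ay)_i .$$
On pairs of mixed strategies $\psi$ is nonnegative, and it vanishes exactly at equilibria. We call the entries of $Ay$ and $A^\top x$ *scores*. The best-response sets are $\mathcal I(y)=\arg\min_i(Ay)_i$ and $\mathcal J(x)=\arg\max_j(A^\top x)_j$.

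### 2.2 Fictitious Play

A *response rule* assigns a distribution $\mu(y)$ on rows to each $y$, and a distribution $\nu(x)$ on columns to each $x$. We consider two rules.

* **Uniform tie-breaking:** $\mu(y)$ is uniform on $\mathcal I(y)$ and $\nu(x)$ is uniform on $\mathcal J(x)$.
* **Logit rule with parameter $\eta$:** $\mu(y)=\operatorname{sm}(-\eta Ay)$ and $\nu(x)=\operatorname{sm}(\eta A^\top x)$.

Starting from $x_0=0$ and $y_0=0$, in round $t\ge0$ the players draw $i_t$ and $j_t$ with fresh independent randomness and set
$$x_{t+1}=x_t+e_{i_t},\qquad y_{t+1}=y_t+e_{j_t}.$$
The row player draws $i_t\sim\mu(y_t)$. In the *simultaneous* dynamic $j_t\sim\nu(x_t)$, and in the *alternating* dynamic $j_t\sim\nu(x_{t+1})$.

The empirical strategies are $\hat x_t=x_t/t$ and $\hat y_t=y_t/t$, so $\psi(\hat x_t,\hat y_t)=\psi(x_t,y_t)/t$. With uniform tie-breaking every action is an exact best response, so the dynamic is Brown's FP.

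## 3 Main Results

### 3.1 Polynomial convergence of Fictitious Play in win–lose case

**Theorem 1.** *Let $A\in\{0,1\}^{m\times n}$. Simultaneous FP with uniform tie-breaking satisfies, for all $T\ge1$,*
$$\mathbb E\,\psi(\hat x_T,\hat y_T)\le C\left(\frac{m^2n^2N\log(T+1)}{T}\right)^{1/3}.$$
*Almost surely its gap is $O(T^{-1/3}\log^2T)$. For alternating FP, the bound in expectation holds with an additional factor $m$.*

On the identity matrix, this separates random tie-breaking exponentially from the adversarial tie-breaking of [8]. The exponent $1/3$ is the same for all win–lose games, but it falls short of Karlin's $1/2$.

**Remark (general games).** Given $A\in[0,1]^{m\times n}$ and an integer $K\ge1$, define a win–lose game $B$ with rows $(i,\alpha)$ and columns $(j,\beta)$, where $\alpha,\beta\in\{0,\dots,K-1\}$. Its entry is $1$ exactly when $(\alpha+\beta)\bmod K<\lfloor KA_{ij}\rfloor$. Averaging over $\alpha$ or over $\beta$ gives $\lfloor KA_{ij}\rfloor/K$. Hence the marginals of a strategy pair with gap $\delta$ in $B$ have gap at most $\delta+1/K$ in $A$. Running FP on $B$ therefore solves any zero-sum game to expected accuracy $\epsilon$ in $\operatorname{poly}(N,1/\epsilon)$ rounds.

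### 3.2 Beating Karlin's rate in general case

**Theorem 2.** *Let $A\in[0,1]^{m\times n}$. The alternating dynamic that uses the logit rule with $\eta_t=1/\lceil\log_2(t+2)\rceil$ in round $t$ satisfies, for all $T\ge1$,*
$$\mathbb E\,\psi(\hat x_T,\hat y_T)\le \frac{C\,N^2\log(T+1)}{T^{2/3}}.$$

The theorem needs no nondegeneracy assumption and no knowledge of the horizon. A round costs $O(N)$ operations, as in FP. The actions are not exact best responses, but their expected suboptimality against the opponent's empirical strategy is only $O(\log N\cdot\log t/t)$.

Here is the intuition for both theorems, ignoring logarithms and the dimension. Suppose the players switch actions $W$ times in $T$ rounds. Each switch injects a unit of noise, while the entropy of the state is only logarithmic in $T$. This forces the law of the state to be smooth at scale $\sqrt W$, so successive cycles of switches are typically about $\sqrt W$ rounds long. Then $W\sqrt W\lesssim T$, that is, $W\lesssim T^{2/3}$. In Theorem 1 each switch adds $O(1)$ to $\psi(x_t,y_t)$. In Theorem 2 the contributions are nearly unbiased, and they add up to about $\sqrt W\lesssim T^{1/3}$.

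### 3.3 Matching lower bound in the identity case

**Theorem 3.** *Let $A$ be the $2\times2$ identity matrix. For all sufficiently large $T$, the expected gap $\mathbb E\,\psi(\hat x_T,\hat y_T)$ is at least*

1. *$c\,T^{-2/3}/\log T$ for the dynamic of Theorem 2;*
2. *$c\,T^{-1/2}/\log T$ for the simultaneous dynamic with the same rule and the same $\eta_t$;*
3. *$c\,T^{-1/2}$ for simultaneous FP with uniform tie-breaking.*

Thus the exponent in Theorem 2 is exact, and it is lost without alternation.

## 4 Analysis of Fictitious Play

This section states the main lemmas, which are proved in Sections 5–8. For the upper bounds, fix $T\ge1$, an arbitrary deterministic starting point $(x_0,y_0)\in\mathbb Z^m\times\mathbb Z^n$, and one of two settings.

* **Setting U:** $A\in\{0,1\}^{m\times n}$, uniform tie-breaking, simultaneous or alternating moves.
* **Setting L:** $A\in[0,1]^{m\times n}$, the logit rule with a fixed $\eta\in(0,1]$, alternating moves.

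Write $\mu_t=\mu(y_t)$ and $\nu_t=\nu(x_t)$, and let
$$\Lambda=N\log(T+1)>1 .$$
The state $(x_T,y_T)$ takes at most $(T+1)^N$ values, so its entropy is at most $\Lambda$.

### 4.1 Entropy and ties

The key structural fact is that the column player's move cannot lower the entropy. For simultaneous moves this uses the zero-sum property.

**Lemma 4.1.** *In both settings, $S(x_{t+1},y_t)\le S(x_{t+1},y_{t+1})$ for all $t$.*

We measure everything against the weight with which pairs of rows are tied.

**Definition (tie sum).** For random quantities $\Phi=\Phi_t^{ik}$, indexed by a round and a pair of rows, let
$$\langle\Phi\rangle=\sum_{t=0}^{T-1}\mathbb E\sum_{i<k}\mu_t(i)\mu_t(k)\,\Phi_t^{ik}.$$
We write $a=a^{ik}=A^\top(e_i-e_k)\in[-1,1]^n$ for the difference of the two rows, and we usually suppress the superscript $ik$.

The next lemma says that no test function can detect the outcomes of many tie-breaks.

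**Lemma 4.2.** *In both settings, any functions $F=F^{ik}:\mathbb Z^m\to\mathbb R$ satisfy*
$$\big\langle F(x_t+e_i)-F(x_t+e_k)\big\rangle^2\le 2\Lambda\,\big\langle F(x_t+e_i)^2+F(x_t+e_k)^2\big\rangle .$$

For $r\ge1$ let $\nu^r(x)=\operatorname{sm}(A^\top x/r)$. This distribution is used only in the analysis. It is spread over the columns whose scores are within about $r$ of the best. Define
$$W=\langle a_{j_t}^2\rangle=\sum_{t<T}\mathbb E\operatorname{Var}_{\mu_t}(Ae_{j_t}),\qquad X_r=\big\langle\operatorname{Var}_{\nu^r(x_t)}(a)\big\rangle .$$
The quantity $W$ is a weighted count of the row player's switches. The quantity $X_r$ counts row ties at which the column player is also within about $r$ of a switch that the tie-break can influence.

**Lemma 4.3.** *In both settings, let $r\ge1$ and let $\chi=\chi^{ik}\in\mathbb R^n$ satisfy $(a_j-a_l)(\chi_j-\chi_l)\ge0$ for all $j,l$. Then*
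$$\big\langle\operatorname{Cov}_{\nu^r(x_t)}(a,\chi)\big\rangle\le Cr\sqrt{\Lambda\,\langle E_{\nu^r(x_t)}\chi^2\rangle}.$$

**Lemma 4.4.** *Let $r\ge1$ in Setting U, or $r\ge1/\eta$ in Setting L. Then*
$$\big\langle (a_{j_t}-E_{\nu^r(x_t)}a)^2\big\rangle\le en\,X_r,\qquad X_r\le C\big(r\sqrt{\Lambda W}+nr^2\Lambda\big).$$

The last general lemma limits the switches that happen while the column player is far from switching.

**Lemma 4.5.** *Let $r\ge1$ and $u(x)=A\nu^r(x)$. Along every trajectory and for every $T'\le T$,*
$$\sum_{t<T'}(\mu_t-\mu_{t+1})^\top u(x_t)\le1+T/r .$$

### 4.2 Arguments for upper bound in win–lose case

In a win–lose game, consecutive best-response sets $\mathcal I_t=\mathcal I(y_t)$ and $\mathcal I_{t+1}$ are nested, so a player can change best response only by passing through a tie. Let
$$\theta_t=1-\frac{\min(|\mathcal I_t|,|\mathcal I_{t+1}|)}{\max(|\mathcal I_t|,|\mathcal I_{t+1}|)},\qquad\Theta=\sum_{t<T}\mathbb E\,\theta_t .$$

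**Lemma 4.6.** *In Setting U, $\Theta\le C(m^2n^2\Lambda)^{1/3}T^{2/3}$.*

The growth of the duality gap is bounded by $\Theta$ and its analogue for the column player. This gives Theorem 1.

### 4.3 Arguments for upper bound in general case

**Lemma 4.7.** *In Setting L, $W\le C(n^2\Lambda)^{1/3}(T/\eta)^{2/3}$.*

In Setting L we track the potentials
$$f(x)=\frac1\eta\log\sum_je^{\eta(A^\top x)_j},\qquad g(y)=\frac1\eta\log\sum_ie^{-\eta(Ay)_i}.$$
They satisfy $\nabla f=A\nu$ and $\psi\le f+g\le\psi+\eta^{-1}\log(mn)$. The next lemma shows that $f$ follows the trapezoid rule up to an error governed by $\sqrt W$ rather than $W$.

**Lemma 4.8.** *In Setting L,*
$$\mathbb E[f(x_T)-f(x_0)]\le\frac12\sum_{t<T}\mathbb E\,\mu_t^\top A(\nu_t+\nu_{t+1})+\mathcal R,$$
*where $\mathcal R=C\big(Te^{-1/\eta}+N^2(T/\eta)^{1/3}\log^{2/3}(T+1)\big)$.*

The trapezoid terms of the two players telescope, which gives Theorem 2.

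### 4.4 Arguments for lower bound in identity case

For the $2\times2$ identity matrix we construct a potential that is an exact submartingale and stays close to the duality gap. At each switch it gains variance under alternating moves, and it gains a positive drift under simultaneous moves. As long as the potential is below $R$, switches recur about every $R$ rounds. It therefore reaches $R$ after about $R^3$ rounds in the first case and $R^2$ rounds in the second.

## 5 Proofs of the entropy estimates

### 5.1 Proof of Lemma 4.1

Write $(x,y)=(x_t,y_t)$, $(x',y')=(x_{t+1},y_{t+1})$ and $(I,J)=(i_t,j_t)$.

For alternating moves, $J$ is independent of $y$ given $x'$. Hence
$$S(y'\mid x')\ge S(y'\mid x',J)=S(y\mid x',J)=S(y\mid x'),$$
which is the claim.

For simultaneous moves we are in Setting U. Call a pair $(i,j)$ *admissible* at $(x',y')$ if $i\in\mathcal I(y'-e_j)$ and $j\in\mathcal J(x'-e_i)$. The pair $(I,J)$ is admissible. Let $p=Ay'$ and $q=A^\top x'$. If $(i,j)$ and $(k,l)$ are both admissible, the four numbers
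$$\begin{aligned}&(p_k-A_{kj})-(p_i-A_{ij}),&&(p_i-A_{il})-(p_k-A_{kl}),\\&(q_j-A_{ij})-(q_l-A_{il}),&&(q_l-A_{kl})-(q_j-A_{kj})\end{aligned}$$
are nonnegative. They sum to zero, so all of them vanish. The third one shows that $l\in\mathcal J(x'-e_i)$.

Let $\mathcal J^*(x',y')$ be the set of columns that occur in admissible pairs. We have shown that $J\in\mathcal J^*(x',y')\subseteq\mathcal J(x)$.

The tuples $(x',y,I,J)$ and $(x',y',I,J)$ determine each other, so they have the same entropy. Given $(x',y,I)$, the column $J$ is uniform on $\mathcal J(x)$. The chain rule gives
$$\begin{aligned}S(x',y,I,J)&=S(x',y)+S(I\mid x',y)+\mathbb E\log|\mathcal J(x)|,\\ S(x',y',I,J)&=S(x',y')+S(J\mid x',y')+S(I\mid x',y',J).\end{aligned}$$
Now $S(J\mid x',y')\le\mathbb E\log|\mathcal J^*|\le\mathbb E\log|\mathcal J(x)|$. Also $S(I\mid x',y',J)\le S(I\mid x',y)$, because $(y',J)$ determines $y$. Comparing the two lines proves the lemma. ∎

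### 5.2 Proof of Lemma 4.2

For a nonnegative vector $h$, let $\operatorname{Ent}_\pi(h^2)=E_\pi[h^2\log(h^2/E_\pi h^2)]$. The inequality $\log z\ge1-1/z$ gives
$$\operatorname{Ent}_\pi(h^2)\ge2E_\pi h^2-2E_\pi h\,\sqrt{E_\pi h^2}\ge\operatorname{Var}_\pi(h).$$

Fix $t$ and let $\rho$ be the law of $(x_t,y_t)$. For a lattice point $(x',y)$, put $\rho_i=\rho(x'-e_i,y)$ and $\mu=\mu(y)$. The law of $(x_{t+1},y_t)$ gives this point mass $\sum_i\mu(i)\rho_i$. Therefore
$$S(x_{t+1},y_t)-S(x_t,y_t)=\sum_{x',y}\operatorname{Ent}_{\mu}\big((\rho_i)_i\big)\ge\sum_{x',y}\sum_{i<k}\mu(i)\mu(k)\big(\sqrt{\rho_i}-\sqrt{\rho_k}\big)^2 .$$
By Lemma 4.1, the sum of the left side over $t<T$ is at most $S(x_T,y_T)\le\Lambda$.

The contribution of round $t$ to $\langle F(x_t+e_i)-F(x_t+e_k)\rangle$ is
$$\sum_{x',y}\sum_{i<k}\mu(i)\mu(k)\,F^{ik}(x')\big(\sqrt{\rho_i}-\sqrt{\rho_k}\big)\big(\sqrt{\rho_i}+\sqrt{\rho_k}\big).$$
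Apply Cauchy–Schwarz over all indices, including $t$, and use $(\sqrt{\rho_i}+\sqrt{\rho_k})^2\le2(\rho_i+\rho_k)$. ∎

### 5.3 Proof of Lemma 4.3

Take $F(x)=E_{\nu^r(x)}\chi$. By (S2),
$$F(x+e_i)-F(x+e_k)=\frac1r\int_0^1\operatorname{Cov}_{\nu^r(x+\theta e_i+(1-\theta)e_k)}(a,\chi)\,d\theta .$$
Every term in the pairwise formula for this covariance is nonnegative. By (S1), the right side is at least $e^{-2}r^{-1}\operatorname{Cov}_{\nu^r(x)}(a,\chi)$. By Jensen's inequality and (S1), both $F(x+e_i)^2$ and $F(x+e_k)^2$ are at most $e\,E_{\nu^r(x)}\chi^2$. Lemma 4.2 now gives the claim. ∎

### 5.4 Proof of Lemma 4.4

We first note that $\nu(x)\le n\,\nu^r(x)$ entrywise. Indeed, if the score of column $j$ is $\delta$ below the best, then $\nu(x)(j)\le e^{-\delta/r}\le n\,\nu^r(x)(j)$ in both settings.

Together with (S1), this shows that the conditional law of $j_t$ given $(x_t,y_t)$ is at most $en\,\nu^r(x_t)$. The first inequality follows.

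For the second, write $\bar a=E_{\nu^r(x_t)}a$. Then
$$E_{\nu^r(x_t)}a^2=\operatorname{Var}_{\nu^r(x_t)}(a)+\bar a^2\le\operatorname{Var}_{\nu^r(x_t)}(a)+2a_{j_t}^2+2(a_{j_t}-\bar a)^2 .$$
So $\langle E_{\nu^r(x_t)}a^2\rangle\le C(W+nX_r)$. Lemma 4.3 with $\chi=a$ gives
$$X_r\le Cr\sqrt{\Lambda W}+Cr\sqrt{n\Lambda X_r}\le Cr\sqrt{\Lambda W}+\tfrac12X_r+Cnr^2\Lambda .$$
Since $X_r$ is finite, we may rearrange. ∎

### 5.5 Proof of Lemma 4.5

Summation by parts shows that the sum equals
$$\mu_0^\top u(x_0)-\mu_{T'}^\top u(x_{T'})+\sum_{t<T'}\mu_{t+1}^\top\big(u(x_{t+1})-u(x_t)\big).$$
The entries of $u$ lie in $[0,1]$. By (S2), each of them changes by at most $1/r$ per round. ∎

## 6 Proofs for upper bound in win–lose case

Throughout this section we are in Setting U.

### 6.1 Behavior of the best-response set

Let $b=Ae_{j_t}\in\{0,1\}^m$ be the vector added to the row scores in round $t$. The scores are integers, so there are two cases.

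* **Case 1:** $b_i=0$ for some $i\in\mathcal I_t$. Then $\mathcal I_{t+1}=\{i\in\mathcal I_t:b_i=0\}$.
* **Case 2:** $b_i=1$ for all $i\in\mathcal I_t$. Then $\mathcal I_{t+1}\supseteq\mathcal I_t$, and $b_i=0$ on $\mathcal I_{t+1}\setminus\mathcal I_t$.

In both cases
$$(\mu_t-\mu_{t+1})^\top b=\theta_t,\qquad\operatorname{Var}_{\mu_t}(b)\le\theta_t. \tag{6.1}$$
In particular $W\le\Theta$.

Let $\pi$ be uniform on the larger of the two sets, and let $B$ be the smaller set, so that $\pi(B)=1-\theta_t\ge1/m$. For any vector $v$,
$$|(\mu_t-\mu_{t+1})^\top v|=\frac{|\operatorname{Cov}_\pi(\mathbf 1_B,v)|}{1-\theta_t}\le\sqrt{m\theta_t\operatorname{Var}_\pi(v)}\le\frac{\theta_t}2+\frac m2\operatorname{Var}_\pi(v). \tag{6.2}$$

### 6.2 Proof of Lemma 4.6

Fix $r\ge1$ and take $v=b-u(x_t)$, with $u$ as in Lemma 4.5. Since $\pi$ is either $\mu_t$ or $\mu_{t+1}$, (6.1) and (6.2) give
$$(\mu_t-\mu_{t+1})^\top u(x_t)\ge\frac{\theta_t}2-\frac m2\big(\operatorname{Var}_{\mu_t}(v)+\operatorname{Var}_{\mu_{t+1}}(v)\big). \tag{6.3}$$

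The column $j_t$ is a best response to $x_t$ or to $x_{t+1}$. By (S1), it has mass at least $1/(en)$ under $\nu^r(x_t)$. Hence, for every pair of rows,
$$(v_i-v_k)^2=(a_{j_t}-E_{\nu^r(x_t)}a)^2\le en\operatorname{Var}_{\nu^r(x_t)}(a)\le e^2n\operatorname{Var}_{\nu^r(x_{t+1})}(a).$$
Summed over $t\le T-2$, each of the two variances in (6.3) thus has expectation at most $CnX_r$. Using Lemma 4.5 and $\theta_{T-1}\le1$, we get
$$\Theta\le C(1+T/r+mnX_r).$$

By Lemma 4.4 and $W\le\Theta$,
$$mnX_r\le Cmnr\sqrt{\Lambda\Theta}+Cmn^2r^2\Lambda.$$
We absorb the term with $\sqrt\Theta$ into the left side by the AM–GM inequality, which yields
$$\Theta\le C\big(T/r+m^2n^2r^2\Lambda\big).$$
Choose $r=(T/(m^2n^2\Lambda))^{1/3}$ if this is at least $1$. Otherwise $T<m^2n^2\Lambda$, and the claim follows from $\Theta\le T$. ∎

### 6.3 Proof of Theorem 1

Integrality of the scores gives, for either order of moves,
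$$\psi(x_{t+1},y_{t+1})-\psi(x_t,y_t)=\max_{l\in\mathcal J(x_t)}A_{i_tl}-\min_{k\in\mathcal I_t}A_{kj_t}.$$

For simultaneous moves, split this into two nonnegative terms:
$$\Big(\max_{l\in\mathcal J(x_t)}A_{i_tl}-A_{i_tj_t}\Big)+\Big(A_{i_tj_t}-\min_{k\in\mathcal I_t}A_{kj_t}\Big).$$
Given $(x_t,y_t,j_t)$, the row $i_t$ is uniform on $\mathcal I_t$. So the second term has conditional mean $\theta_t$ in Case 1 and $0$ in Case 2, and its expected sum is at most $\Theta$. The first term is the second term for the win–lose game $\mathbf 1\mathbf 1^\top-A^\top$, in which the players exchange roles and make the same choices. Applying Lemma 4.6 to both games gives
$$\mathbb E\,\psi(x_T,y_T)\le C(m^2n^2\Lambda)^{1/3}T^{2/3}.$$
Dividing by $T$ proves the first claim.

By Markov's inequality, the probability that $\psi(x_{2^s},y_{2^s})>s^22^{2s/3}$ is $O(s^{-5/3})$. Since $\psi(x_t,y_t)$ is nondecreasing, the Borel–Cantelli lemma gives the almost sure bound.

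For alternating moves, $j_t\in\mathcal J(x_{t+1})$, so the largest column score rises by at most $A_{i_tj_t}$. The increment of $\psi$ is therefore at most $A_{i_tj_t}-\min_{k\in\mathcal I_t}A_{kj_t}\in\{0,1\}$. When this equals $1$, we are in Case 1 with $\theta_t\ge1/m$. Hence $\mathbb E\,\psi(x_T,y_T)\le m\Theta$. ∎

## 7 Proofs for upper bound in general case

Until the last step of Section 7.4 we are in Setting L. By (S2), for any vector $v$,
$$(\mu_t-\mu_{t+1})^\top v=\eta\int_0^1\operatorname{Cov}_{\mu(y_t+\theta e_{j_t})}(Ae_{j_t},v)\,d\theta. \tag{7.1}$$

### 7.1 Proof of Lemma 4.7

Fix $r\ge1/\eta$, and write $b=Ae_{j_t}$ and $u=u(x_t)$. Under any distribution, $\operatorname{Cov}(b,u)\ge\frac12\operatorname{Var}(b)-\frac12\operatorname{Var}(b-u)$. So (7.1) and (S1) give
$$(\mu_t-\mu_{t+1})^\top u\ge\frac{\eta}{2e}\operatorname{Var}_{\mu_t}(b)-\frac{e\eta}2\operatorname{Var}_{\mu_t}(b-u).$$
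Sum over $t<T$ and take expectations. By Lemmas 4.5 and 4.4,
$$W\le C\Big(\frac{1+T/r}{\eta}+nX_r\Big)\le C\Big(\frac{1+T/r}{\eta}+nr\sqrt{\Lambda W}+n^2r^2\Lambda\Big).$$
Absorbing the term with $\sqrt W$ and using $1/\eta\le r$, we obtain
$$W\le C\Big(\frac T{\eta r}+n^2r^2\Lambda\Big).$$
Choose $r=(T/(\eta n^2\Lambda))^{1/3}$ if this is at least $1/\eta$. Otherwise $T<n^2\Lambda/\eta^2$, and the claim follows from $W\le T$. ∎

### 7.2 A bound on mean differences

For a distribution $\pi$ on columns, let
$$D_\pi(a)=\sum_{j,l}\pi(j)\pi(l)|a_j-a_l|.$$
Since $j_t\sim\nu_{t+1}$ and $\nu_{t+1}\ge\nu_t/e$, we have
$$\langle E_{\nu_t}a^2\rangle\le eW. \tag{7.2}$$

**Lemma 7.1.** $\big\langle E_{\nu_t}|a|\cdot D_{\nu_t}(a)\big\rangle\le Cn\,\eta^{-1}\sqrt{\Lambda W}$.

*Proof.* Set $\chi_j=a_j\cdot\#\{l:0<a_l/a_j\le1\}$ if $a_j\ne0$, and $\chi_j=0$ otherwise. Then $|\chi_j|\le n|a_j|$, and
$$a_j>a_l\quad\Longrightarrow\quad\chi_j-\chi_l\ge\max(|a_j|,|a_l|).$$
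Indeed, if $a_j$ and $a_l$ are nonzero with the same sign, the one of larger modulus has a strictly larger count. If $a_j\ge0\ge a_l$, then $\chi_j\ge a_j$ and $\chi_l\le a_l$.

Let $j,l,j'$ be independent samples from $\pi$, and write $E$ for the expectation over them. By the triangle inequality and Cauchy–Schwarz,
$$\begin{aligned}E_\pi|a|\cdot D_\pi(a)&\le E\big[|a_j|\,|a_j-a_l|\big]+E\big[|a_{j'}-a_j|\,|a_j-a_l|\big]\\&\le E\big[|a_j|\,|a_j-a_l|\big]+E(a_j-a_l)^2\\&\le3E\big[\max(|a_j|,|a_l|)\,|a_j-a_l|\big]\le6\operatorname{Cov}_\pi(a,\chi).\end{aligned}$$
Apply Lemma 4.3 with $r=1/\eta$, for which $\nu^r=\nu$, and then use (7.2). ∎

### 7.3 Proof of Lemma 4.8

Lemma A.1 in the appendix provides a function $\gamma:\mathbb R^m\to\mathbb R^m$ such that, for all $x,i,k$,
$$f(x+e_i)-f(x)=\tfrac12e_i^\top A\big(\nu(x)+\nu(x+e_i)\big)+\gamma_i(x+e_i)-\gamma_i(x)+O(e^{-1/\eta}), \tag{7.3}$$
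$$|\gamma_i(x)|\le C,\qquad|\gamma_i(x)-\gamma_k(x)|\le C\eta\,D_{\nu(x)}(a^{ik}). \tag{7.4}$$
The implied constant in (7.3) is absolute.

Put $G(x)=\frac12A\nu(x)+\gamma(x)$. Then (7.3) reads
$$f(x_{t+1})-f(x_t)=G_{i_t}(x_{t+1})+e_{i_t}^\top\big(\tfrac12A\nu_t-\gamma(x_t)\big)+O(e^{-1/\eta}).$$

**Step 1: replacing $e_{i_t}$ by $\mu_t$.** In the second term this replacement does not change the expectation. In the first term, $x_{t+1}$ depends on $i_t$, and we use the entropy estimate. With $F^{ik}=G_i-G_k$, averaging over $i_t$ gives
$$\sum_{t<T}\mathbb E\big[G_{i_t}(x_{t+1})-\mu_t^\top G(x_{t+1})\big]=\big\langle F(x_t+e_i)-F(x_t+e_k)\big\rangle .$$
By (7.4), $|F(x)|\le CE_{\nu(x)}|a|$. So Lemma 4.2, (S1) and (7.2) bound the right side by $C\sqrt{\Lambda W}$. Therefore
$$\begin{aligned}\mathbb E[f(x_T)-f(x_0)]\le{}&\frac12\sum_{t<T}\mathbb E\,\mu_t^\top A(\nu_t+\nu_{t+1})+\sum_{t<T}\mathbb E\,\mu_t^\top\big(\gamma(x_{t+1})-\gamma(x_t)\big)\\&+C\sqrt{\Lambda W}+CTe^{-1/\eta}.\end{aligned}$$

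**Step 2: the correction terms.** By summation by parts and (7.4),
$$\sum_{t<T}\mu_t^\top\big(\gamma(x_{t+1})-\gamma(x_t)\big)\le C+\sum_{t<T}(\mu_t-\mu_{t+1})^\top\gamma(x_{t+1}).$$
By (7.1), (S1) and (7.4), the term indexed by $t$ on the right is at most
$$C\eta^2\sum_{i<k}\mu_t(i)\mu_t(k)\,|a_{j_t}|\,D_{\nu_{t+1}}(a).$$
Given $(x_{t+1},y_t)$, the conditional mean of $|a_{j_t}|$ is $E_{\nu_{t+1}}|a|$. Replacing $\nu_{t+1}$ by $\nu_t$ costs a constant factor by (S1). Lemma 7.1 then bounds the expected sum by $C\eta n\sqrt{\Lambda W}$.

**Step 3: the total error.** The error is at most $C(1+n\sqrt{\Lambda W}+Te^{-1/\eta})$. By Lemma 4.7,
$$n\sqrt{\Lambda W}\le Cn^{4/3}\Lambda^{2/3}(T/\eta)^{1/3}\le CN^2(T/\eta)^{1/3}\log^{2/3}(T+1).$$
This proves the lemma. ∎

### 7.4 Proof of Theorem 2

Conditionally on $i_0$, the process $(y_t,x_{t+1})_{t\ge0}$ is the alternating logit dynamic for the game $\mathbf 1\mathbf 1^\top-A^\top$, started from a deterministic point. The potential $f$ of that game is $\mathbf 1^\top y+g(y)$. Apply Lemma 4.8 to it, subtract $T$ from both sides, and average over $i_0$. This gives
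$$\mathbb E[g(y_T)-g(y_0)]\le-\frac12\sum_{t<T}\mathbb E\,(\mu_t+\mu_{t+1})^\top A\nu_{t+1}+\mathcal R .$$

Add Lemma 4.8 for $A$. The two sums combine into
$$\frac12\sum_{t<T}\mathbb E\big[\mu_t^\top A\nu_t-\mu_{t+1}^\top A\nu_{t+1}\big]\le\frac12 .$$
Hence, for a fixed $\eta$ and any starting point,
$$\mathbb E\,\psi(x_T,y_T)\le\psi(x_0,y_0)+\frac{\log(mn)}\eta+\frac12+2\mathcal R. \tag{7.5}$$

Now consider the schedule in Theorem 2. For each $s\ge1$ it uses $\eta=1/s$ on a block of $2^{s-1}$ consecutive rounds. Condition on the state at the start of this block and apply (7.5). Since $2^{s-1}e^{-s}\le1$, the expected increase of $\psi(x_t,y_t)$ over the block, or over any initial part of it, is at most $CN^2s\,2^{s/3}$.

Summing over $s\le\lceil\log_2(T+1)\rceil$ gives $\mathbb E\,\psi(x_T,y_T)\le CN^2T^{1/3}\log(T+1)$. Dividing by $T$ completes the proof. ∎

## 8 Proofs for lower bound in identity case

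### 8.1 An exact submartingale

Let $A$ be the $2\times2$ identity matrix, and put $p_t=(e_1-e_2)^\top x_t$ and $q_t=(e_1-e_2)^\top y_t$. Then
$$\psi(x_t,y_t)=\tfrac12(|p_t|+|q_t|).$$

For now, fix one response rule and any integer starting point. Let $\tau(z)=\tanh(\eta z/2)$ for the logit rule with $\eta\le1$, and $\tau(z)=\operatorname{sgn}z$ for uniform tie-breaking. Set $\lambda=1/\tau(1)\ge1$. For the logit rule, $2/\eta\le\lambda\le C/\eta$.

The increments $\sigma=p_{t+1}-p_t$ and $\sigma'=q_{t+1}-q_t$ take values $\pm1$. The conditional mean of $\sigma$ is $-\tau(q_t)$. That of $\sigma'$ is $\tau(p_t)$ for simultaneous moves and $\tau(p_{t+1})$ for alternating moves.

Define $P:\mathbb Z\to\mathbb R$ by $P(0)=0$ and $P(z+1)-P(z)=\frac12(\tau(z)+\tau(z+1))$. This function is even and nonnegative. Since $\sum_{z\ge0}(1-\tau(z))\le2\lambda$, it satisfies $|z|-2\lambda\le P(z)\le|z|$.

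**Alternating moves.** Define
$$\begin{aligned}M_t&=P(p_t)+P(q_t)-\tfrac12\tau(p_t)\tau(q_t),\\M_{t+1/2}&=P(p_{t+1})+P(q_t)+\tfrac12\tau(p_{t+1})\tau(q_t).\end{aligned}$$
The two half-step increments are
$$\tfrac12\big(\sigma+\tau(q_t)\big)\big(\tau(p_t)+\tau(p_{t+1})\big)\quad\text{and}\quad\tfrac12\big(\sigma'-\tau(p_{t+1})\big)\big(\tau(q_t)+\tau(q_{t+1})\big).$$
Each is a centered step times a nondecreasing function of that step, so it has nonnegative conditional mean. The first has modulus at least $1/(2\lambda)$ when $q_t=0$, and the second does when $p_{t+1}=0$.

**Simultaneous moves.** Define $M_t=P(p_t)+P(q_t)$. The terms $\pm\tau(p_t)\tau(q_t)$ cancel in the conditional mean of $M_{t+1}-M_t$. That mean therefore equals the conditional mean of
$$\tfrac12|\tau(p_{t+1})-\tau(p_t)|+\tfrac12|\tau(q_{t+1})-\tau(q_t)|\ \ge\ \frac{\mathbf 1[p_{t+1}=0]+\mathbf 1[q_t=0]}{2\lambda}.$$

In both cases $M$ is a submartingale with $M\ge-\frac12$, it changes by at most $4$ per round, and
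$$|p_t|+|q_t|-4\lambda-\tfrac12\le M_t\le|p_t|+|q_t|+\tfrac12. \tag{8.1}$$

### 8.2 Growth of the submartingale

**Lemma 8.1.** *Let $d=3$ for alternating moves and $d=2$ for simultaneous moves. There is an absolute constant $c_0>0$ such that, if $R=c_0T^{1/d}/\lambda$ is at least $\lambda$, then $\mathbb E M_T\ge(R-1)/2$.*

*Proof.* If $M_0\ge R$, this follows from the submartingale property. Otherwise let $\kappa$ be the smaller of $T$ and the first integer time at which $M_t\ge R$. For $t\le\kappa$ we have $M_t\le R+4$, and so $|p_t|+|q_t|\le CR$ by (8.1). Let
$$Z=\#\{t<\kappa:q_t=0\}+\#\{t<\kappa:p_{t+1}=0\}.$$

For alternating moves, $(M+1)^2$ is a submartingale. It gains at least $1/(4\lambda^2)$ in conditional mean at each half-step counted by $Z$, so $\mathbb EZ\le4\lambda^2(R+5)^2$. For simultaneous moves, the drift of $M$ gives $\mathbb EZ\le2\lambda(R+4)$. In both cases
$$\mathbb EZ\le C(\lambda R)^{d-1}.$$

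Next let $Y_t=\operatorname{sgn}(p_t)q_t-\operatorname{sgn}(q_t)p_t$. Its increment is
$$\operatorname{sgn}(p_t)\sigma'-\operatorname{sgn}(q_t)\sigma+(\operatorname{sgn}p_{t+1}-\operatorname{sgn}p_t)\,q_{t+1}-(\operatorname{sgn}q_{t+1}-\operatorname{sgn}q_t)\,p_{t+1}.$$
The first term has nonnegative conditional mean, because $p_t$ and $p_{t+1}$ never have opposite signs. The second has conditional mean at least $\mathbf 1[q_t\ne0]/\lambda$. For $t<\kappa$ the last two terms have modulus at most $CR$. They vanish unless one of $p_t,p_{t+1},q_t,q_{t+1}$ is zero, which happens for at most $2Z+2$ values of $t<\kappa$.

Since $|Y_0|$ and $|Y_\kappa|$ are at most $CR$, we obtain $(\mathbb E\kappa-\mathbb EZ)/\lambda\le CR(\mathbb EZ+1)$. Therefore
$$\mathbb E\kappa\le C(\lambda R)^d=Cc_0^dT\le T/2$$
for small enough $c_0$. With probability at least $1/2$ we then have $\kappa<T$, and hence $M_\kappa\ge R$. So $\mathbb EM_T\ge\mathbb EM_\kappa\ge(R-1)/2$. ∎

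### 8.3 Proof of Theorem 3

Part 3 follows from Lemma 8.1 with $\lambda=1$ and from (8.1).

For parts 1 and 2, consider the last complete block of constant $\eta_t$ among the first $T$ rounds. It has at least $T/4$ rounds, and $\lambda\le C\log T$ on it. For large $T$, Lemma 8.1 and (8.1) show that at the end of this block
$$\mathbb E(|p|+|q|)\ge cT^{1/d}/\log T.$$
The remaining rounds use a single value of $\eta$. By the submartingale property and (8.1), they reduce this expectation by at most $C\log T$. Dividing by $2T$ proves both parts. ∎

## 8.4 Remark on the two lower bounds

Parts 1 and 2 of Theorem 3 concern the same game and the same response rule. Together with Theorem 2, they show that changing only the order of moves improves the worst-case exponent from at most $1/2$ to exactly $2/3$.

## 9 Discussion

Random tie-breaking makes exact FP converge polynomially in all win–lose games. Randomizing near-ties makes alternating FP beat Karlin's rate in all games. The proofs do not describe the sequence of actions played, in contrast to the phase analysis of [1].

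The main question we leave open is the exponent for exact FP in win–lose games. Theorems 1 and 3 place it between $1/3$ and $1/2$ for simultaneous moves. We do not know whether Karlin's value $1/2$ is correct there. The argument of Section 7 does not settle the alternating case either, because uniform tie-breaking favors the larger of two tied groups of actions, which can bias each switch.

It would also be interesting to know whether lexicographic tie-breaking can be slow in win–lose games. Finally, we have not tried to optimize the powers of $N$.

## Appendix A. A helper lemma

**Lemma A.1.** *For $A\in[0,1]^{m\times n}$ and $\eta\in(0,1]$, there is a function $\gamma:\mathbb R^m\to\mathbb R^m$ satisfying (7.3) and (7.4).*

*Proof.* Fix $x$ and let $\nu=\nu(x)$. For $b\in[0,1]^n$, $v\in\mathbb R^n$ and complex $\zeta$ with $|\zeta|\le1/\eta$, define
$$Z_b(\zeta)=\sum_j\nu(j)e^{\eta\zeta b_j},\qquad Q_{b,v}(\zeta)=\frac{\sum_j\nu(j)e^{\eta\zeta b_j}v_j}{Z_b(\zeta)},\qquad\varphi_b=\frac1\eta\log Z_b .$$
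Each exponential has modulus at most $e$ and real part at least $e^{-1}\cos1>1/6$. So these functions are analytic and $|Q_{b,v}|\le17E_\nu|v|$. Cauchy's estimate gives
$$|Q_{b,v}^{(p)}(0)|\le17\,p!\,\eta^p\,E_\nu|v|. \tag{A.1}$$
We have $\varphi_b'=Q_{b,b}$. If $b$ is row $i$ of $A$ and $\zeta$ is real, then $\varphi_b(\zeta)=f(x+\zeta e_i)-f(x)$.

Let $K=\lceil1/(2\eta)\rceil$, so that $1\le2K\eta\le3$. Since $p!\le e(p/2)^p$ for $p\ge1$,
$$p!\,\eta^p\le e\,(3/2)^p\qquad(0\le p\le2K). \tag{A.2}$$
Let $\beta_p=B_{2p}/(2p)!$, where $B_{2p}$ is a Bernoulli number, and recall that $|\beta_p|\le4(2\pi)^{-2p}$. Define
$$\gamma_i(x)=-\sum_{p=1}^K\beta_p\,\partial_i^{2p}f(x).$$
By (A.1) and (A.2), $|\gamma_i(x)|\le C\sum_p(3/(4\pi))^{2p}\le C$.

The Euler–Maclaurin formula states that, for smooth $h$,
$$\Big|\int_0^1h-\frac{h(0)+h(1)}2+\sum_{p=1}^K\beta_p\big(h^{(2p-1)}(1)-h^{(2p-1)}(0)\big)\Big|\le|\beta_K|\sup_{[0,1]}|h^{(2K)}| .$$
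Apply it to $h(\zeta)=\partial_if(x+\zeta e_i)$. The estimates (A.1) and (A.2) hold at every base point, so the right side is at most $C(3/(4\pi))^{2K}\le Ce^{-2K}\le Ce^{-1/\eta}$. This is (7.3).

Finally, let $a=a^{ik}$ and $b(\theta)=A^\top e_k+\theta a\in[0,1]^n$ for $\theta\in[0,1]$. Then $\partial_\theta\varphi_{b(\theta)}(\zeta)=\zeta\,Q_{b(\theta),a}(\zeta)$, and so
$$\partial_\theta\varphi_{b(\theta)}^{(2p)}(0)=2p\,Q_{b(\theta),a}^{(2p-1)}(0).$$
Subtracting the constant $E_\nu a$ from $a$ in the second subscript of $Q$ does not change this derivative. Since $E_\nu|a-E_\nu a|\le D_\nu(a)$, (A.1) and (A.2) give
$$|\partial_i^{2p}f(x)-\partial_k^{2p}f(x)|\le17\,(2p)!\,\eta^{2p-1}D_\nu(a)\le C\eta\,p^2(3/2)^{2p}D_\nu(a).$$
Multiplying by $|\beta_p|$ and summing over $p\le K$ proves the second bound in (7.4). ∎

## References

1. J. Abernethy, K. A. Lai, A. Wibisono. Fast convergence of fictitious play for diagonal payoff matrices. *SODA*, 2021. arXiv:1911.08418.
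2. J. Abernethy, J. Lazarsfeld, A. Wibisono. Arbitrarily slow polynomial convergence of fictitious play. arXiv:2610.08768, 2026.
3. J. P. Bailey, S. G. Nagarajan, G. Piliouras. Stochastic multiplicative weights updates in zero-sum games. arXiv:2110.02134, 2021.
4. J. P. Bailey, G. Piliouras. Fast and furious learning in zero-sum games: vanishing regret with non-vanishing step sizes. *NeurIPS*, 2019.
5. I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin. Disorder, entropy and harmonic functions. *Annals of Probability* 43, 2015.
6. G. W. Brown. Iterative solution of games by fictitious play. In *Activity Analysis of Production and Allocation*, 1951.
7. Y. K. Cheung, G. Piliouras. Vortices instead of equilibria in minmax optimization: chaos and butterfly effects of online learning in zero-sum games. *COLT*, 2019.
8. C. Daskalakis, Q. Pan. A counter-example to Karlin's strong conjecture for fictitious play. *FOCS*, 2014.
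9. D. Fudenberg, D. K. Levine. Consistency and cautious fictitious play. *Journal of Economic Dynamics and Control* 19, 1995.
10. M. D. Grigoriadis, L. G. Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. *Operations Research Letters* 18, 1995.
11. E. Hairer, C. Lubich, G. Wanner. *Geometric Numerical Integration*. Springer, 2006.
12. S. Karlin. *Mathematical Methods and Theory in Games, Programming, and Economics*. Addison-Wesley, 1959.
13. J. Lazarsfeld, G. Piliouras, R. Sim, S. Skoulakis. Optimism without regularization: constant regret in zero-sum games. arXiv:2506.16736, 2025.
14. J. Lazarsfeld, G. Piliouras, R. Sim, A. Wibisono. Fast and furious symmetric learning in zero-sum games: gradient descent as fictitious play. arXiv:2506.13086, 2025.
15. T. J. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158, 1988.
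16. T. Nan, C. Kroer. Logarithmic regret for alternating mirror descent. arXiv:2611.05243, 2026.
17. J. Nash. Continuity of solutions of parabolic and elliptic equations. *American Journal of Mathematics* 80, 1958.
18. J. Robinson. An iterative method of solving a game. *Annals of Mathematics* 54, 1951.
19. T. Roughgarden. Complexity theory, game theory, and economics: the Barbados lectures. arXiv:1801.00734, 2018.
20. H. N. Shapiro. Note on a computation method in the theory of games. *Communications on Pure and Applied Mathematics* 11, 1958.
21. Y. Tao, W. Zheng. Optimal alternating regret for online learning and games. arXiv:2608.24731, 2026.
22. B. Tóth. Quenched central limit theorem for random walks in doubly stochastic random environment. arXiv:1704.06072, 2017.
23. Y. Wang. Tie-breaking agnostic lower bound for fictitious play. arXiv:2507.09902, 2025.
24. A. Wibisono, M. Tao, G. Piliouras. Alternating mirror descent for constrained min-max games. *NeurIPS*, 2022.
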